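\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\mathcal P}
\newcommand{\s}{\mathcal S}

\begin{document}

\title{Exact stability for Wilson's theorem, via shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge(t+1)(k-t+1)$, Wilson's theorem says that no $t$-intersecting family of $k$-subsets of $[n]$ is larger than the family of all $k$-sets containing $t$ fixed points. We prove an exact stability version throughout this range. For $t\ge2$, we determine all possible pairs of maximum $t$-degree and $t$-diversity among the $t$-intersecting families that are at least as large as $\{A:|A\cap[t+2]|\ge t+1\}$. This proves the uniform and the biased stability conjectures of Ellis, Keller and Lifshitz, apart from boundary cases in which they fail.

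We also find the sharp threshold in their stability theorem for increasing families of uniform measure at most $2^{-t}$. This settles a third conjecture of theirs, in a stronger form when $t\ge2$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Write $[n]=\{1,\dots,n\}$, and $X^{(k)}$ for the family of $k$-subsets of $X$. A family is \emph{$t$-intersecting} if any two of its members share at least $t$ points. The family of all sets containing $B$ is denoted by $\s_B$, and is called a \emph{$t$-umvirate} when $|B|=t$. The \emph{maximum $t$-degree} and the \emph{$t$-diversity} of $\A\subset[n]^{(k)}$ are
\[
\Delta_t(\A)=\max_{|B|=t}|\A\cap\s_B|,\qquad \gamma_t(\A)=|\A|-\Delta_t(\A).
\]

Extending the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, Wilson \cite{Wilson} proved that a $t$-intersecting $\A\subset[n]^{(k)}$ has at most $\binom{n-t}{k-t}$ members if $n\ge(t+1)(k-t+1)$. This range is best possible. The stability problem asks how large $\gamma_t(\A)$ can be when $\A$ is large. The basic examples, for $2\le d\le k-t+1$, are
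\begin{align*}
\F_{t,d}={}&\{A\in[n]^{(k)}:[t]\subset A,\ A\cap\{t+1,\dots,t+d\}\ne\emptyset\}\\
&\cup\{A\in[n]^{(k)}:|A\cap[t]|=t-1,\ \{t+1,\dots,t+d\}\subset A\}.
\end{align*}
In particular, $\F_{t,2}=\{A:|A\cap[t+2]|\ge t+1\}$. For $t=1$, the problem was solved by Frankl \cite{Frankl87}, with refinements by Kupavskii and Zakharov \cite{KZ} and Kupavskii \cite{Kup}. For general $t$, Ellis, Keller and Lifshitz \cite[Theorem 1.5]{EKL} improved a result of Friedgut \cite{Friedgut} as follows.

\begin{theorem}[Ellis--Keller--Lifshitz]\label{thm:EKL}
Given $t\in\mathbb N$ and $\eta>0$, there is $\delta_0>0$ with the following property. If $k\le(\frac1{t+1}-\eta)n$, $d\in\mathbb N$, and $\A\subset[n]^{(k)}$ is $t$-intersecting with
\[
|\A|>\max\left\{(1-\delta_0)\tbinom{n-t}{k-t},\ \tbinom{n-t}{k-t}-\tbinom{n-t-d}{k-t}+(2^t-1)\tbinom{n-t-d}{k-t-d+1}\right\},
\]
then $\gamma_t(\A)\le(2^t-1)\binom{n-t-d}{k-t-d+1}$.
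\end{theorem}

They conjectured \cite[Conjecture 6.2]{EKL} that three improvements can be made at once: $2^t-1$ can be replaced by $t$, the whole of Wilson's range can be allowed, and the term involving $\delta_0$ can be replaced by an explicit threshold. Wen and Lv \cite{WL1} pointed out that the threshold should read $|\F_{t,2}|$, since $\F_{t,2}$ itself contradicts the printed statement. They proved the corrected conjecture for $n\ge7(k-t+1)k^2$.

\subsection{Our results}

We prove the corrected conjecture in full, by determining the exact trade-off between $\Delta_t$ and $\gamma_t$. Let $K_{r,s}(e)$ be the Kruskal--Katona function: the number of $s$-sets contained in at least one of the first $e$ sets of size $r$ in the colexicographic order.

\begin{theorem}\label{thm:main}
Let $k>t\ge2$ and $n\ge(t+1)(k-t+1)$. Let $\A\subset[n]^{(k)}$ be a $t$-intersecting family with $|\A|\ge|\F_{t,2}|$ which is not isomorphic to $\F_{t,2}$. Put $e=\lceil\gamma_t(\A)/t\rceil$. Then
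\begin{equation}\label{eq:main}
e\le\binom{n-t-4}{k-t-3}\qquad\text{and}\qquad \Delta_t(\A)\le\binom{n-t}{k-t}-K_{n-k-1,\,k-t}(e).
\end{equation}
\end{theorem}

Conversely, every pair of non-negative integers $(\Delta_t,\gamma_t)$ that satisfies \eqref{eq:main} and has sum at least $|\F_{t,2}|$ is attained (Remark \ref{rem:sharp}). The conjecture follows, together with its equality case.

\begin{corollary}\label{cor:uniform}
Let $\A$ be as in Theorem \ref{thm:main}, and let $d\in\mathbb N$. If
\[
|\A|\ge\binom{n-t}{k-t}-\binom{n-t-d}{k-t}+t\binom{n-t-d}{k-t-d+1},
\]
then $\gamma_t(\A)\le t\binom{n-t-d}{k-t-d+1}$. For $2\le d\le k-t+1$, equality holds only if $\A$ is isomorphic to $\F_{t,d}$.
\end{corollary}

We also obtain the analogue \cite[Conjecture 6.1]{EKL} for the biased measure $\mu_p(\F)=\sum_{A\in\F}p^{|A|}(1-p)^{n-|A|}$.

\begin{corollary}\label{cor:biased}
Let $t\ge1$, $0<p<1/(t+1)$ and $\epsilon>0$. Let $\F\subset\p([n])$ be $t$-intersecting, with $\mu_p(\F)>(t+2)p^{t+1}-(t+1)p^{t+2}$. If
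\[
\mu_p(\F)\ge p^t\bigl(1-(\epsilon/t)^{\log_p(1-p)}\bigr)+(1-p)p^{t-1}\epsilon,
\]
then $\mu_p(\F\setminus\s_B)\le(1-p)p^{t-1}\epsilon$ for some $B\in[n]^{(t)}$.
\end{corollary}

The main biased theorem of Ellis, Keller and Lifshitz \cite[Theorem 3.1]{EKL} has no intersection hypothesis. It concerns \emph{increasing} families (those closed under taking supersets) with $\mu_{p_0}(\F)\le p_0^t$, and it requires $\mu_p(\F)$ to exceed a threshold involving unspecified constants. For $p_0=1/2$, they conjectured \cite[Section 6]{EKL} that the threshold $(t+2)p^{t+1}-(t+1)p^{t+2}$ suffices. We find the sharp threshold, which is equal to this for $t=1$ and smaller for $t\ge2$.

\begin{theorem}\label{thm:half}
Let $t\ge1$, $0<p<1/2$ and $\epsilon>0$. Let $\F\subset\p([n])$ be increasing, with $\mu_{1/2}(\F)\le2^{-t}$ and $\mu_p(\F)>3p^{t+1}-2p^{t+2}$. If
\[
\mu_p(\F)\ge p^t\bigl(1-\epsilon^{\log_p(1-p)}\bigr)+(1-p)p^{t-1}\epsilon,
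\]
then $\mu_p(\F\setminus\s_B)\le(1-p)p^{t-1}\epsilon$ for some $B\in[n]^{(t)}$.
\end{theorem}

The conjectures in \cite{EKL} allow equality at the threshold, but our two strict inequalities are necessary. For Corollary \ref{cor:biased}, take $\{A:|A\cap[t+2]|\ge t+1\}$ and $\epsilon=tp^3$. For Theorem \ref{thm:half}, take $\{A\supset[t-1]:|A\cap\{t,t+1,t+2\}|\ge2\}$ and $\epsilon=p^3$. For general $p_0$, we show that the constants in \cite[Theorem 3.1]{EKL} can be chosen independently of $t$ (Corollary \ref{cor:constants}).

\subsection{Our methods}

As in \cite{EKL}, we combine a rough stability result with a sharp inequality for families already close to a $t$-umvirate. Both parts have to be proved differently in order to reach the exact thresholds.

The sharp inequality is a weighted Kruskal--Katona theorem. The factor $2^t-1$ in Theorem \ref{thm:EKL} counts the ways in which a set can miss part of $B$, whereas the sets in $\F_{t,d}$ miss at most one point. We show that sets missing two or more points force the relevant shadow above the Kruskal--Katona bound, by enough to pay for all such sets.

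For the rough result, we run the original Erd\H{o}s--Ko--Rado induction with $\F_{t,2}$ as the comparison family. In a shifted family this produces one very spread-out member, which is enough for the sharp inequality to apply. The resulting bound leaves enough room to undo the shifts one at a time.

For increasing families, we show that the distance to an umvirate cannot lie in a certain interval. We then average out the coordinates one by one, in steps too small to jump over that interval.

\subsection*{Organization of the paper}

Section \ref{sec:tools} collects the tools. Section \ref{sec:increasing} treats increasing families, and Section \ref{sec:uniform} proves Theorem \ref{thm:main} and its corollaries. Section \ref{sec:comparison} discusses related results, and Section \ref{sec:open} lists some remaining problems.

\section{Definitions and tools}\label{sec:tools}

\subsection{Notation}

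A binomial coefficient with a negative entry is zero. We write $q=1-p$ and $q_0=1-p_0$, and $\mu_p[g]$ for the expectation of a function $g$. If $\h$ is $r$-uniform, $\partial_s\h$ is the family of $s$-sets contained in a member of $\h$, and $\partial\h=\partial_{r-1}\h$. For a point $v$ lying in no member of $\h$, we put $v*\h=\{H\cup\{v\}:H\in\h\}$. The \emph{link} of $B$ in $\A$ is $\{A\setminus B:B\subset A\in\A\}$.

For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already in the family. A family is \emph{shifted} if all these operations fix it. Shifts preserve sizes and the $t$-intersecting property. Applied to two families simultaneously, they preserve the cross-$t$-intersecting property. If a shifted uniform family contains $P$, then it contains every set $C$ of the same size with $|C\cap[x]|\ge|P\cap[x]|$ for all $x$. See \cite{FranklShift} for these facts.

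For $\F\subset\p([n])$ and $M\ge n$, let $\F^{M,p}=\{A\in[M]^{(\lfloor pM\rfloor)}:A\cap[n]\in\F\}$. The density of this family in $[M]^{(\lfloor pM\rfloor)}$ tends to $\mu_p(\F)$ as $M\to\infty$.

\subsection{Background and tools}

\subsubsection*{Shadows}

Let $1\le s<r$. The Kruskal--Katona theorem \cite{Katona,Kruskal} states that $|\partial_s\h|\ge K_{r,s}(|\h|)$ for every $r$-uniform $\h$. We also use the following standard facts.
\begin{itemize}
\item[(K1)] If $\h\subset[y]^{(r)}$, then $|\partial_s\h|/\binom ys\ge|\h|/\binom yr$ and $(r-s+1)|\partial_{s-1}\h|\le s|\partial_s\h|$.
\item[(K2)] If $y\ge r-1$ and $1\le f\le\binom y{r-1}$, then $K_{r,s}\bigl(\binom yr+f\bigr)=\binom ys+K_{r-1,s-1}(f)$.
\item[(K3)] If $f\le K_{r,r-1}(e)$, then $K_{r,s}(e+f)\le K_{r,s}(e)+K_{r-1,s-1}(f)$.
\item[(K4)] If $y\ge r$ is real and $e\ge\binom yr$, then $K_{r,s}(e)\ge\binom ys$. If $y\ge r$ is an integer, $|\h|=\binom yr$ and $|\partial_s\h|=\binom ys$, then $\h=Y^{(r)}$ for some $y$-set $Y$.
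\end{itemize}
Here (K1) is double counting, and (K2) follows from the definition of the colex order. For (K3), take colex initial segments $\h$ and $\G$ consisting of $e$ sets of size $r$ and $f$ sets of size $r-1$. Then $\G\subset\partial\h$, and we apply the Kruskal--Katona theorem to $\h\cup(v*\G)$. Finally, (K4) is Lov\'asz's form of the theorem; see \cite{Keevash}.

\subsubsection*{Two intersection theorems}

We need one case of the complete intersection theorem \cite{AK}, and one case of Frankl's degree theorem \cite{Frankl87}.

\begin{theorem}[Ahlswede--Khachatrian]\label{thm:AK}
If $k>t\ge2$ and $n=(t+1)(k-t+1)$, then the largest $t$-intersecting subfamilies of $[n]^{(k)}$ are exactly the $t$-umvirates and the copies of $\F_{t,2}$.
\end{theorem}

\begin{theorem}[Frankl]\label{thm:Frankl}
Let $k\ge3$ and $n>2k$. If $\I\subset[n]^{(k)}$ is $1$-intersecting and $|\I|>\binom{n-1}{k-1}-\binom{n-4}{k-1}+\binom{n-4}{k-3}$, then $\Delta_1(\I)>\binom{n-1}{k-1}-\binom{n-4}{k-1}$.
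\end{theorem}

\subsubsection*{Comparing two biased measures}

Fix $0<p<p_0<1$. Order $\p(\mathbb N)$ lexicographically, so that $S$ precedes $T$ if $\min(S\triangle T)\in S$. The product measures $\mu_p$ and $\mu_{p_0}$ have no atoms and are positive on cylinders. Hence there is an increasing homeomorphism $\Lambda$ of $[0,1]$ with $\Lambda(\mu_{p_0}(\LL))=\mu_p(\LL)$ for every initial segment $\LL$. Conditioning on the first coordinate gives
\begin{equation}\label{eq:self}
\Lambda(p_0x)=p\Lambda(x),\qquad\Lambda(p_0+q_0x)=p+q\Lambda(x).
\end{equation}
Put $\alpha=\log_{p_0}p>1$ and $\alpha'=\log_{q_0}q<1$.

\begin{lemma}\label{lem:Lambda}
\begin{itemize}
\item[\rm(a)] If $g:\p([n])\to[0,1]$ is increasing, then $\mu_p[\Lambda(g)]\le\Lambda(\mu_{p_0}[g])$. In particular, $\mu_p(\F)\le\Lambda(\mu_{p_0}(\F))$ for every increasing family $\F$.
\item[\rm(b)] $\Lambda(x)+\Lambda(y)\le\Lambda(x+y)$ whenever $x,y\ge0$ and $x+y\le1$.
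\item[\rm(c)] $\Lambda(x)\le x^\alpha$ and $\Lambda(1-x)\le1-x^{\alpha'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For families, we follow the proof of \cite[Lemma 3.9]{EKL}. Let $\LL$ be a lexicographic initial segment on a finite ground set with $\mu_{p_0}(\LL)>\mu_{p_0}(\F)$. For large $M$ we have $|\F^{M,p_0}|<|\LL^{M,p_0}|$, and $\LL^{M,p_0}$ is the upper shadow of the lexicographic segment $\LL^{M,p}$. The Kruskal--Katona theorem therefore gives $|\F^{M,p}|<|\LL^{M,p}|$, so $\mu_p(\F)\le\mu_p(\LL)$. Now let $\mu_{p_0}(\LL)$ decrease to $\mu_{p_0}(\F)$.

For general $g$, by rounding down and continuity we may assume that each value $g(A)$ is the $\mu_{p_0}$-measure of a lexicographic segment $\LL_A$ on a fixed finite set of new coordinates. Apply the previous case to the increasing family $\{A\cup L:L\in\LL_A\}$.

(b) Apply (a) to $g=x1_{\s_U}+y1_{\s_V}$, where $U,V$ are disjoint $j$-sets. By \eqref{eq:self}, this gives $p^j(1-p^j)(\Lambda(x)+\Lambda(y))\le p^j\Lambda(x+y)$. Let $j\to\infty$.

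(c) By \cite[Lemma 2.7]{EKL}, for increasing $\F$ and real $z>0$, the bound $\mu_{p_0}(\F)\le p_0^z$ implies $\mu_p(\F)\le p^z$, and $\mu_{p_0}(\F)\le1-q_0^z$ implies $\mu_p(\F)\le1-q^z$. Apply this to lexicographic segments, and use continuity.
\end{proof}

The next lemma converts our bounds into the form stated in the introduction.

\begin{lemma}\label{lem:calculus}
Let $s\in\mathbb N$ and $0<p<1/(s+1)$. Let $4\le z\le\infty$, or $3\le z\le\infty$ if $s=1$. Suppose that $\mu_p(\F\cap\s_B)\le p^t(1-q^z)$ and $\mu_p(\F\setminus\s_B)\le sqp^{t+z-1}$. If $\epsilon>0$ and $\mu_p(\F)\ge p^t(1-(\epsilon/s)^{\log_pq})+qp^{t-1}\epsilon$, then $\mu_p(\F\setminus\s_B)\le qp^{t-1}\epsilon$.
\end{lemma}

\begin{proof}
We may assume $z<\infty$. Put $\psi(x)=1-q^x+sqp^{x-1}$ and $\epsilon=sp^w$. Then $\psi(w)\le\mu_p(\F)/p^t\le\psi(z)$, and we must show that $w\le z$. It suffices that $\psi'(x)>0$ for $x\ge z$, that is, $(q/p)^{x-1}>s\ln(1/p)/\ln(1/q)$. Since $u\mapsto u\ln(1/u)/(1-u)$ is strictly increasing on $(0,1)$, we have $\ln(1/p)/\ln(1/q)<(q/p)^2$. Together with $s<q/p$, this proves the claim.
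\end{proof}

\section{A biased stability theorem for increasing families}\label{sec:increasing}

For $0\le\tau\le1$, define
\[
G(\tau)=p+q\bigl(\Lambda(\tau)+\Lambda(1-\tau)\bigr)=\Lambda(1-q_0\tau)+q\Lambda(\tau).
\]

\begin{theorem}\label{thm:general}
Let $t\ge1$, $0<p<p_0<1$ and $0<\sigma\le1/3$. Let $\F\subset\p([n])$ be increasing, with $\mu_{p_0}(\F)\le p_0^t$ and
\begin{equation}\label{eq:window}
\mu_p(\F)>p^t\max_{\sigma\le\tau\le1-\sigma}G(\tau).
\end{equation}
Then there are $B\in[n]^{(t)}$ and $\tau\in[0,\sigma)$ such that
\begin{equation}\label{eq:split}
\mu_p(\F\cap\s_B)\le p^t\bigl(p+q\Lambda(1-\tau)\bigr),\qquad\mu_p(\F\setminus\s_B)\le p^tq\Lambda(\tau).
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:general}}

For $B\subset[n]$ of any size, put $\tau(B)=\mu_{p_0}(\F\setminus\s_B)/(q_0p_0^t)$.

\medskip\noindent\textbf{Step 1: a forbidden interval.}
We claim that \eqref{eq:split} holds with $\tau=\tau(B)$ whenever $\tau(B)\le1$. The family $\F\cap\s_B$ is increasing and has $\mu_{p_0}$-measure at most $p_0^t(1-q_0\tau)$. So Lemma \ref{lem:Lambda}(a) and \eqref{eq:self} give the first bound. For $i\in B$, let $\G_i$ consist of the members of $\F$ whose first missing point of $B$ is $i$. Regarded as a family on $[n]\setminus\{i\}$, it is increasing, and $\sum_i\mu_{p_0}(\G_i)=p_0^t\tau$. By Lemma \ref{lem:Lambda}(a,b),
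\[
\mu_p(\F\setminus\s_B)=q\sum_i\mu_p(\G_i)\le q\Lambda(p_0^t\tau)=qp^t\Lambda(\tau).
\]
This proves the claim. By \eqref{eq:window}, no $B$ has $\tau(B)\in[\sigma,1-\sigma]$.

\medskip\noindent\textbf{Step 2: collecting coordinates.}
Let $H=\{i:\tau(\{i\})<\sigma\}$. If $\tau(B)<\sigma$ and $i\in H$, then $\tau(B\cup\{i\})<2\sigma\le1-\sigma$, and hence $\tau(B\cup\{i\})<\sigma$. Thus $\tau(B)<\sigma$ for every $B\subset H$. It remains to show that $|H|\ge t$.

\medskip\noindent\textbf{Step 3: averaging.}
Suppose that $|H|<t$, and relabel so that $[n]\setminus H=[\ell]$. For $0\le j\le\ell$, let $g_j$ be the $\mu_{p_0}$-average of $1_\F$ over the first $j$ coordinates. For $x\in[0,1]$, set
\[
x^+=\min\{1,x/p_0\},\qquad x^-=\max\{0,(x-p_0)/q_0\}.
\]
Then $x=p_0x^++q_0x^-$, and $\Lambda(x)=p\Lambda(x^+)+q\Lambda(x^-)$ by \eqref{eq:self}. Put $\tau_j=\mu_{p_0}[g_j^-]/p_0^t\in[0,1]$. We apply Lemma \ref{lem:Lambda}(a), first in the coordinates of $[j]$ and then to the increasing functions $g_j^\pm$, obtaining
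\[
\mu_p(\F)\le\mu_p[\Lambda(g_j)]\le\Lambda\bigl(p_0\mu_{p_0}[g_j^+]\bigr)+q\Lambda\bigl(\mu_{p_0}[g_j^-]\bigr)\le p^tG(\tau_j).
\]
So no $\tau_j$ lies in $[\sigma,1-\sigma]$.

As $g_\ell$ is an increasing function of the coordinates in $H$, we have $p_0^{|H|}\max g_\ell\le p_0^t$. Hence $g_\ell\le p_0$ and $\tau_\ell=0$. Since $\F\ne\emptyset$, this also shows that $\ell\ge1$, so $\tau_0=\mu_{p_0}(\F)/p_0^t\ge\tau(\{1\})>1-\sigma$.

Finally, fix the coordinates after $j$. Let $u\ge v$ be the two values of $g_{j-1}$, and let $w=p_0u+q_0v$ be the value of $g_j$. Then
\[
p_0u^-+q_0v^--w^-\le p_0(u^--w^-)\le p_0(u-w)/q_0=w-v.
\]
Taking expectations gives $\tau_{j-1}-\tau_j\le1-\tau(\{j\})<\sigma\le1-2\sigma$. The sequence $(\tau_j)$ must therefore visit $[\sigma,1-\sigma]$, a contradiction.\qed

\subsection{The sharp threshold for $p_0=1/2$}

\begin{proof}[Proof of Theorem \ref{thm:half}]
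Take $p_0=1/2$ and $\sigma=1/4$. If $\tau=(1+x)/4$ with $0\le x\le1$, then \eqref{eq:self} and Lemma \ref{lem:Lambda}(b) give
\[
\Lambda(\tau)+\Lambda(1-\tau)=p^2+p+pq\bigl(\Lambda(x)+\Lambda(1-x)\bigr)\le2p.
\]
By symmetry, $G\le3p-2p^2$ on $[1/4,3/4]$, so Theorem \ref{thm:general} applies. Write the resulting $\tau$ as $2^{1-z}$, where $3<z\le\infty$. By Lemma \ref{lem:Lambda}(c), the bounds in \eqref{eq:split} are at most $p^t(1-q^z)$ and $qp^{t+z-1}$. Apply Lemma \ref{lem:calculus} with $s=1$.
\end{proof}

\subsection{Constants independent of $t$}

After the substitution $\epsilon=p\theta^\alpha$, the following gives \cite[Theorem 3.1]{EKL} with constants depending only on $p_0$.

\begin{corollary}\label{cor:constants}
For each $p_0\in(0,1)$ there are $C,c>0$ with the following property, for all $t\ge1$, $0<p<p_0$ and $\theta>0$. Let $\F\subset\p([n])$ be increasing, with $\mu_{p_0}(\F)\le p_0^t$ and $\mu_p(\F)\ge p^t\min\{Cp,\,1-c(p_0-p)\}$. If $\mu_p(\F)\ge p^t(1-q\theta^{\alpha'}+q\theta^\alpha)$, then $\mu_p(\F\setminus\s_B)\le qp^t\theta^\alpha$ for some $B\in[n]^{(t)}$.
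\end{corollary}

\begin{proof}
The function $\chi(\tau)=\tau^{\alpha'}-\tau^\alpha$ is strictly increasing up to $\tau^*=(\alpha'/\alpha)^{1/(\alpha-\alpha')}$. This point is continuous in $p$, with limit $p_0$ as $p\to0$ and limit $\exp(-1)$ as $p\to p_0$. So we may fix $\sigma=\sigma(p_0)\in(0,1/3]$ with $\sigma\le\tau^*$ for all $p$. For $\sigma\le\tau\le1-\sigma$, Lemma \ref{lem:Lambda}(c) gives
\[
G(\tau)\le p+2\alpha'\ln(1/\sigma),\qquad G(\tau)\le1-q\chi(\tau)\le1-q_0(1-\alpha')\tau\ln(1/\tau).
\]
By convexity, $\alpha'\le p/p_0$. Hence \eqref{eq:window} holds for suitable $C$ and $c$. For the resulting $\tau<\sigma$, we have $\mu_p(\F)\le p^t(1-q\chi(\tau))$. Thus $\chi(\tau)\le\chi(\theta)$, so $\tau\le\theta$, and \eqref{eq:split} completes the proof.
\end{proof}

\section{Families of $k$-element sets}\label{sec:uniform}

Let $t\ge2$, and put
\[
a=k-t,\qquad m=n-k-1,\qquad N=n-t=m+a+1,\qquad\rho=1+1/t.
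\]
Two cases of Theorem \ref{thm:main} and Corollary \ref{cor:uniform} are immediate, because the hypotheses force $\gamma_t(\A)=0$. One is $n=(t+1)(a+1)$, by Theorem \ref{thm:AK}. The other is $a=1$, since a $t$-intersecting family of $(t+1)$-sets has $t$ common points or lies within a $(t+2)$-set. So we assume that
\[
a\ge2,\qquad m\ge ta+1.
\]
We abbreviate $K=K_{m,a}$, and define
\[
\phi(y)=\binom ya-t\binom ym,\qquad\beta(y)=\binom ya-t\binom y{a-1}.
\]
Then $|\F_{t,d}|=\binom Na-\phi(N-d)$ and $\phi(N-2)=\beta(N-2)$. For $y\ge(t+1)a-1$, the ballot number $\beta(y)$ counts the sets $\{c_1<\dots<c_a\}\subset[y]$ with $c_i\ge(t+1)i$ for all $i$. Indeed, both quantities vanish at $y=(t+1)a-1$, equal $1$ for $a=0$, and satisfy Pascal's recursion. In particular, $\beta(N)\le\binom{N-2}a$. We also note that
\begin{equation}\label{eq:ratio}
\binom{N-4}m=\frac{(a-1)(a-2)}{(N-2)(N-3)}\binom{N-2}m\le\frac1{(t+1)^2}\binom{N-2}m.
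\end{equation}

\subsection{Two lemmas on shadows}

For $D\subset[N]$, let $h_D(x)=|D\cap[x]|-t|[x]\setminus D|$. The \emph{height} of $D$ is the maximum of $h_D(x)$ over $0\le x\le N$. Part (a) below is a shadow bound of the kind introduced by Frankl \cite{Frankl91}.

\begin{lemma}\label{lem:walk}
Let $H\ge t$, and let $\D$ be a uniform family of sets of height at least $H$.
\begin{itemize}
\item[\rm(a)] $|\partial\D|\ge t|\D|$.
\item[\rm(b)] If $\D$ is shifted and $1\le i\le H$, then $|\D\cap\s_{[i-1]}|\le\rho\,|\D\cap\s_{[i]}|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The walk $h_D$ rises in unit steps, so there is a last point $x=x(D)$ with $h_D(x)=t$. Writing $j=|[x]\setminus D|$, we have $x=t+(t+1)j$ and $|D\cap[x]|=t(j+1)$. Associate with $D$ the $t(j+1)$ sets $D'$ obtained by deleting a point of $D\cap[x]$. Each $D'$ determines $x$, as the last point with $h_{D'}(x)=-1$. So $D'$ is associated with at most $|[x]\setminus D'|=j+1$ sets $D$. Double counting for each $x$ separately proves (a).

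(b) Let $\G$ consist of the sets $D\setminus[i]$ with $D\in\D$ and $D\cap[i]=[i-1]$. Such a $D$ first reaches height $H$ after time $i$. So on the ground set $\{i+1,\dots,N\}$, the members of $\G$ have height at least $H-(i-1-t)>t$. As $\D$ is shifted, $[i]\cup T\in\D$ for every $T\in\partial\G$. By (a), $|\D\cap\s_{[i]}|\ge t|\G|$, as required.
\end{proof}

The second lemma says that merging two families makes room for many additional sets.

\begin{lemma}\label{lem:merge}
Put $c_2=17/8$, and $c_t=t+1$ for $t\ge3$. Let $s\ge1$, $r\ge t(s+1)$ and $1\le f\le\min\{e,\binom{r+s}r\}$. Then
\[
K_{r,s}\bigl(e+\lfloor c_tf\rfloor+1\bigr)\le K_{r,s}(e)+K_{r,s}(f).
\]
\end{lemma}

\begin{proof}
Let $\G\subset\h$ be the colex initial segments of $r$-sets of sizes $f$ and $e$. It suffices to find $\G_1,\G_2\subset\partial\G$ with
\begin{equation}\label{eq:cones}
|\G_1|+|\G_2|>c_tf,\qquad|\partial_{s-1}\G_1|+|\partial_{s-1}\G_2|\le|\partial_s\G|.
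\end{equation}
Indeed, we can then apply the Kruskal--Katona theorem to $\h\cup(v_1*\G_1)\cup(v_2*\G_2)$, where $v_1,v_2$ are new points.

Let $y=r+z$ be minimal with $\G\subset[y]^{(r)}$, so that $0\le z\le s$. By (K1),
\[
|\partial\G|\ge\frac r{z+1}f\ge tf,\qquad|\partial_{s-1}\G|\le\frac{|\partial_s\G|}{t-1}.
\]
We always take $\G_1=\partial\G$. If $t\ge3$, take $\G_2=\partial\G$. If $t=2$ and $r/(z+1)>17/8$, take $\G_2=\emptyset$. In both cases \eqref{eq:cones} holds.

It remains to consider $t=2$ and $8r\le17(z+1)$. As $r\ge4$, we have $z\ge1$ and $2\le r/z\le17/4$. Also $y-1\ge25r/17-2\ge8s/3$. Write $\G=[y-1]^{(r)}\cup(y*\G')$, and take $\G_2=[y-2]^{(r-1)}$. Since $y^2/(rz)=r/z+2+z/r<8$,
\[
|\G_2|=\frac{rz}{y(y-1)}\binom yr>\frac f8.
\]
This gives the first inequality in \eqref{eq:cones}. From $y-1\ge8s/3$ we get $(y-1)s\le(y-1-s)^2$, and hence $\binom{y-1}{s-1}\le\binom{y-2}s$. Using (K1) for $\G'$, with $\partial_{-1}\G'=\emptyset$, we conclude that
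\begin{align*}
|\partial_{s-1}\G_1|+|\partial_{s-1}\G_2|&=\binom{y-1}{s-1}+|\partial_{s-2}\G'|+\binom{y-2}{s-1}\\
&\le\binom{y-1}s+|\partial_{s-1}\G'|=|\partial_s\G|.\qedhere
\end{align*}
\end{proof}

\subsection{A weighted Kruskal--Katona inequality}

For $\C\subset[N]^{(a)}$, define
\[
\D_j=\{D\in[N]^{(a+j)}:|D\cap C|\ge j\text{ for all }C\in\C\},\qquad w(\C)=\frac1t\sum_{j=1}^t\binom tj|\D_j|.
\]
Note that $\partial\D_{j+1}\subset\D_j$. Shifting $\C$ does not decrease any $|\D_j|$, and if $\C$ is shifted then so is each $\D_j$. For $c\in\{0,1\}$, let $P_c=\{(t+1)i+c:1\le i\le a\}$. The next lemma uses Frankl's lattice-path method \cite{FranklShift}.

\begin{lemma}\label{lem:height}
If $\C$ is shifted and contains $P_c$, then every member of $\D_j$ has height at least $(t+1)j+c$. Moreover,
\begin{equation}\label{eq:w}
w(\C)\le|\D_1|+t(\rho^t-2)|\D_2|\le(\rho^t-1)|\D_1|.
\end{equation}
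\end{lemma}

\begin{proof}
Let $D\in\D_j$, so that $j\le a$, and put $x_i=(t+1)i+c$. Suppose that $|[x_i]\setminus D|\ge i-j+1$ for all $i\in[a]$. Let $Z$ consist of the first $a-j+1$ points outside $D$, and form $C$ by adding the first $j-1$ points outside $Z$. Then
\[
|C\cap[x_i]|=\min\{x_i,\,|Z\cap[x_i]|+j-1\}\ge i\qquad(i\in[a]),
\]
so $C\in\C$. This is impossible, as $|C\cap D|<j$. Hence $|[x_i]\setminus D|\le i-j$ for some $i$, which says that $h_D(x_i)\ge(t+1)j+c$.

Lemma \ref{lem:walk}(a) now gives $|\D_{j+1}|\le|\D_j|/t$, and \eqref{eq:w} follows from the binomial theorem.
\end{proof}

Let $\A\subset[n]^{(k)}$ be $t$-intersecting, and let $B\in[n]^{(t)}$. Identify $[n]\setminus B$ with $[N]$, preserving the order. From now on, $\C$ denotes the link of $B$ in $\A$, and
\[
b=\binom Na-|\C|,\qquad W=|\A\setminus\s_B|.
\]
If $A\in\A$ misses exactly $j\ge1$ points of $B$, then $A\setminus B\in\D_j$. Therefore $W\le t\,w(\C)$.

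\begin{proposition}\label{prop:local}
Suppose that $b<\beta(N)$, or that $\C$ is shifted and contains $P_0$. Then $b\ge K(\lceil W/t\rceil)$. If some member of $\A$ misses at least two points of $B$, then $b\ge K(\lfloor W/t\rfloor+1)$.
\end{proposition}

\begin{proof}
In the first case, apply shifts to $\C$ until it is shifted. It then contains one of the sets counted by $\beta(N)$, and hence contains $P_0$. So it suffices to prove, for shifted $\C\ni P_0$ and $w=w(\C)$, that $b\ge K(w)$ if $\D_2=\emptyset$, and that $b\ge K(\lfloor w\rfloor+1)$ otherwise.

The complements of the members of $\D_1$ are $m$-sets containing no member of $\C$. If $\D_2=\emptyset$, then $w=|\D_1|$, and the Kruskal--Katona theorem finishes the proof.

Suppose that $\D_2\ne\emptyset$, and put $e=\lfloor w\rfloor+1$. Let $e_0$ count the members of $\D_1$ containing both $1$ and $2$, let $e_1$ count those omitting $1$, and let $e_2$ count those containing $1$ but not $2$. Split the $a$-sets outside $\C$ into those avoiding $\{1,2\}$, those containing $1$, and those containing $2$ but not $1$. Applying the Kruskal--Katona theorem to each part gives
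\begin{equation}\label{eq:three}
b\ge K(e_0)+K_{m-1,a-1}(e_1)+K_{m-1,a-1}(e_2).
\end{equation}

We first merge the last two terms. Put $f=\min\{e_1,e_2\}$. Deleting $1$ or $2$ from a member of $\D_2\cap\s_{[2]}$ shows that $|\D_2\cap\s_{[2]}|\le f$. So Lemmas \ref{lem:walk}(b) and \ref{lem:height} give
\[
0<|\D_2|\le\rho^2f,\qquad|\D_1|\le\rho^2e_0,\qquad f\le e_2\le\frac{e_0}t\le\frac1t\binom{N-2}m\le\binom{N-3}{m-1}.
\]
We have $t(\rho^t-2)\rho^2\le c_t-1$. For $t=2$ both sides equal $9/8$, and for $t\ge3$ the left side is at most $(t-1)\rho^2\sum_{j\ge2}1/j!\le0.72(t+1)\le t$. By \eqref{eq:w}, it follows that $w-e_0\le\max\{e_1,e_2\}+c_tf$. Lemma \ref{lem:merge}, with $r=m-1$ and $s=a-1$, now turns \eqref{eq:three} into
\[
b\ge K(e_0)+K_{m-1,a-1}(e-e_0).
\]

Next, $(\rho^t-1)\rho^2<t+1$, since the left side is $45/16$ for $t=2$ and is less than $1.72\cdot16/9$ for $t\ge3$. So \eqref{eq:w} gives $w<(t+1)e_0$. As $e_0\le\binom{N-2}m$, (K1) yields
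\[
e-e_0\le te_0\le\frac mae_0\le K_{m,m-1}(e_0).
\]
By (K3), $b\ge K(e)$.
\end{proof}

\subsection{A bootstrapping argument}

We have $\phi(y+1)-\phi(y)=\binom y{a-1}-t\binom y{m-1}$. For $y\ge m-1$, the ratio $\binom y{a-1}/\binom y{m-1}$ decreases in $y$. It equals $(m-1)/(a-1)>t$ at $y=N-4$, and it equals $1$ at $y=N-3$. Hence
\begin{equation}\label{eq:phi}
\phi(m-1)<\phi(m)<\dots<\phi(N-3),\qquad\phi(N-2)<\phi(N-4).
\end{equation}
For the last inequality, note that $\phi(N-2)-\phi(N-4)<(2-t)\binom{N-3}{a-1}\le0$.

Any integer $e\ge1$ can be written as $\binom ym+\lambda\binom y{m-1}$, with an integer $y\ge m-1$ and $0<\lambda\le1$. By (K2) and (K1),
\begin{equation}\label{eq:interpolate}
K(e)-te\ge(1-\lambda)\phi(y)+\lambda\phi(y+1).
\end{equation}
Finally, put
\[
R=\frac{a(a-1)}{m(m-1)}=\binom{N-3}m\Big/\binom{N-3}a.
\]

\begin{lemma}\label{lem:gap}
Let $e=\lceil W/t\rceil$. Suppose that $|\A|\ge|\F_{t,2}|$, $b\ge K(e)$ and $W<t\binom{N-2}m$. Then
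\[
e\le\binom{N-4}m,\qquad b<\binom{N-3}a-\binom{N-3}m,\qquad b<(1-R)\beta(N).
\]
In particular, these conclusions hold whenever $|\A|\ge|\F_{t,2}|$ and $b<\beta(N)$.
\end{lemma}

\begin{proof}
The assumption on $|\A|$ says that $b-W\le\phi(N-2)$. Suppose that $e>\binom{N-4}m$. By \eqref{eq:phi} and \eqref{eq:interpolate}, $K(e)-te\ge\phi(N-2)$. Equality requires $e=\binom{N-2}m$, and then $W<te$. In either case $b-W>\phi(N-2)$, a contradiction. This proves the first bound. By \eqref{eq:ratio},
\[
b\le\phi(N-2)+t\binom{N-4}m<\binom{N-2}a-\binom{N-2}m=\binom{N-3}a-\binom{N-3}m,
\]
which is the second.

For the third, the first bound and (K1) give $W\le te\le t\frac{a-2}{m-2}R\,K(e)\le Rb$. Also $R\le a/N$, because $2(a-1)\le m-1$ and $N\le2m$. Since $\beta(y)/\binom ya=1-ta/(y-a+1)$ is strictly increasing in $y$,
\[
(1-R)b\le\beta(N-2)<\frac{m(m+1)}{(N-1)N}\beta(N)\le\Bigl(1-\frac aN\Bigr)^2\beta(N)\le(1-R)^2\beta(N).
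\]

Finally, if $b<\beta(N)$, then Proposition \ref{prop:local} gives $K(e)\le b<\binom{N-2}a$. Hence $e<\binom{N-2}m$, and the hypotheses are satisfied.
\end{proof}

\subsection{A rough stability result}

We begin with shifted families, using the induction of \cite{EKR}. In the next lemma, the only restrictions on $n$ and $k$ are those stated, and $\F_{t,2}$ is empty when $k=t$.

\begin{lemma}\label{lem:sparse}
Let $k\ge t\ge2$ and $n\ge(t+1)(k-t+1)$. If $\A\subset[n]^{(k)}$ is shifted and $t$-intersecting, $|\A|\ge|\F_{t,2}|$ and $\A\ne\F_{t,2}$, then $\A$ contains
\[
Q_k=[t]\cup\{(t+1)(i+1):1\le i\le k-t\}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $k=t$, then $\A$ is non-empty and shifted, so it contains $[t]$. If $k>t$ and $n=(t+1)(k-t+1)$, then Theorem \ref{thm:AK} and shiftedness show that $\A$ consists of all $k$-sets containing $[t]$.

Otherwise, let $\A_0=\{A\in\A:n\notin A\}$, and let $\A_1$ be the link of $\{n\}$. Both are shifted. Both are also $t$-intersecting: if two members of $\A$ containing $n$ met in exactly $t$ points, then, as $n>2k-t$, we could shift $n$ in one of them to a point outside their union. The same decomposition splits $\F_{t,2}$ into its versions with parameters $(n-1,k)$ and $(n-1,k-1)$. So at least one of $\A_0,\A_1$ satisfies the hypotheses. By induction, $\A$ contains $Q_k$ or $Q_{k-1}\cup\{n\}$. In the latter case it contains $Q_k$ by shiftedness.
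\end{proof}

The next lemma is a known fact from the uniqueness argument in \cite{AK}; we include a proof.

\begin{lemma}\label{lem:unshift}
If $\A\subset[n]^{(k)}$ is $t$-intersecting and $S_{ij}\A$ is isomorphic to $\F_{t,2}$, then so is $\A$.
\end{lemma}

\begin{proof}
Let $S_{ij}\A=\{A:|A\cap Z|\ge t+1\}$, where $|Z|=t+2$. If $\A\ne S_{ij}\A$, then $i\in Z$ and $j\notin Z$. For each $T\in(Z\setminus\{i\})^{(t)}$ and $U\in([n]\setminus(Z\cup\{j\}))^{(a-1)}$, exactly one of $T\cup U\cup\{i\}$ and $T\cup U\cup\{j\}$ belongs to $\A$. On all other sets, the two families agree. The choices for $(T,U)$ and $(T',U')$ must coincide if $T\ne T'$ and $U\cap U'=\emptyset$. The graph defined by this relation is the tensor product of a complete graph on $t+1\ge3$ vertices and a Kneser graph. The latter is connected, since $n-t-3>2(a-1)$, and hence so is the product. Thus all the choices coincide.
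\end{proof}

\begin{proposition}\label{prop:rough}
Under the hypotheses of Theorem \ref{thm:main}, $\Delta_t(\A)>\binom Na-\beta(N)$.
\end{proposition}

\begin{proof}
We use induction on the number of shifts needed to make $\A$ shifted.

Suppose first that $\A$ is shifted, and take $B=[t]$. By Lemma \ref{lem:sparse}, $\C$ contains $P_1$, and hence $P_0$. So $b\ge K(\lceil W/t\rceil)$ by Proposition \ref{prop:local}. By Lemma \ref{lem:height}, the members of $\D_1$ have height at least $t+2\ge4$. Using \eqref{eq:w}, Lemma \ref{lem:walk}(b) and \eqref{eq:ratio}, we obtain
\[
\frac Wt\le(\rho^t-1)\rho^4\binom{N-4}m\le1.72\cdot\frac9{16}\binom{N-2}m<\binom{N-2}m.
\]
Lemma \ref{lem:gap} now gives $b<\beta(N)$, as required.

For the inductive step, let $\A'=S_{ij}\A$ need fewer shifts than $\A$. By Lemma \ref{lem:unshift} and induction, $\A'$ has a $t$-set $B$ of degree $\binom Na-b$ with $b<\beta(N)$. The conclusions of Lemma \ref{lem:gap} therefore hold for $b$. If $|B\cap\{i,j\}|\ne1$, then $B$ has the same degree in $\A$, and we are done.

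Otherwise, the $(t-1)$-set $B'=B\setminus\{i,j\}$ has the same degree in $\A$ and in $\A'$. Its link $\I$ in $\A$ is an intersecting family of $(a+1)$-sets on $N+1$ points, and
\[
|\I|\ge\binom Na-b>\binom Na-\binom{N-3}a+\binom{N-3}{a-2}.
\]
By Theorem \ref{thm:Frankl}, some point $v$ has degree $\binom Na-b'$ in $\I$, with $b'<\binom{N-3}a$. Let $W'$ be the number of members of $\I$ omitting $v$. Applying the Kruskal--Katona theorem to their complements among the other $N$ points gives $K(W')\le b'$. Hence $W'<\binom{N-3}m$, and then $W'\le Rb'$ by (K1). Consequently,
\[
(1-R)b'\le b'-W'\le b<(1-R)\beta(N).
\]
So $B'\cup\{v\}$ has the required degree in $\A$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:uniform}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $B$ of maximum degree, so that $W=\gamma_t(\A)$. By Proposition \ref{prop:rough}, $b<\beta(N)$. Proposition \ref{prop:local} gives $b\ge K(e)$, and Lemma \ref{lem:gap} gives $e\le\binom{N-4}m$. These are the two inequalities in \eqref{eq:main}.
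\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Keep the same notation. The extra hypothesis says that $b-W\le\phi(N-d)$. If $e>\binom{N-d}m$, then the integer $y$ in \eqref{eq:interpolate} satisfies $N-d\le y\le N-5$. Since $\phi$ is non-decreasing on the integers up to $N-3$, \eqref{eq:phi} and \eqref{eq:interpolate} give
\[
b-W\ge K(e)-te>\phi(y)\ge\phi(N-d),
\]
a contradiction. So $W\le t\binom{N-d}m$.

Suppose that equality holds, with $d\le a+1$. Then $b\le\binom{N-d}a<K(\binom{N-d}m+1)$ by (K2). By Proposition \ref{prop:local}, no member of $\A$ misses two points of $B$. Thus $|\D_1|\ge W/t=\binom{N-d}m$, while the complements of the members of $\D_1$ contain at most $b$ sets of size $a$. By (K2) and (K4), these complements form $Y^{(m)}$ for some $(N-d)$-set $Y$, and $\C=[N]^{(a)}\setminus Y^{(a)}$. As $W=t|\D_1|$, the family $\A$ is isomorphic to $\F_{t,d}$.
\end{proof}

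\begin{remark}\label{rem:sharp}
Let $X=[n]\setminus[t]$ and $0\le e\le\binom{N-2}m$. Let $\D$ consist of the first $e$ members of $X^{(a+1)}$ in the lexicographic order, and put
\[
\LL_e=\{[t]\cup C:C\in X^{(a)}\text{ meets every }D\in\D\}\cup\{T\cup D:T\in[t]^{(t-1)},\ D\in\D\}.
\]
Every member of $\D$ contains $t+1$ and $t+2$, so $\LL_e$ is $t$-intersecting and shifted. Its two parts have sizes $\binom Na-K(e)$ and $te$. By shiftedness, every $t$-set other than $[t]$ has degree at most $\binom{N-1}{a-1}+e\le|\F_{t,2}|-te$. Hence every pair $(\Delta_t,\gamma_t)$ that satisfies \eqref{eq:main} and has sum at least $|\F_{t,2}|$ is attained by a subfamily of $\LL_{\lceil\gamma_t/t\rceil}$.
\end{remark}

\subsection{Passing to the biased setting}

\begin{proof}[Proof of Corollary \ref{cor:biased}]
For $t=1$, apply Theorem \ref{thm:half} to the up-closure of $\F$, which is intersecting and so has $\mu_{1/2}$-measure at most $1/2$.

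Let $t\ge2$. For large $M$, Theorem \ref{thm:main} applies to $\F^{M,p}$, with $k=\lfloor pM\rfloor$ and with $M$ in place of $n$. By symmetry of the new coordinates, we may pass to a subsequence along which a fixed $t$-set $B\subset[n+t]$ has maximum degree. Regard $\F$ as a family on $[n+t]$ that does not depend on the last $t$ coordinates. For fixed real $x$,
\[
\binom{N-x}m\Big/\binom Mk\to qp^{t+x-1},\qquad\binom{N-x}a\Big/\binom Mk\to p^tq^x.
\]
Write $\mu_p(\F\setminus\s_B)=tqp^{t+z-1}$. The first inequality in \eqref{eq:main} gives $4\le z\le\infty$. It follows that $B\subset[n]$, as otherwise $\mu_p(\F\setminus\s_B)\ge q\mu_p(\F)>qp^{t+1}>tqp^{t+3}$.

If $z<x<\infty$, then $e\ge\binom{N-x}m$ for large $M$, so $b\ge\binom{N-x}a$ by \eqref{eq:main} and (K4). Letting $M\to\infty$ and then $x\to z$ gives $\mu_p(\F\cap\s_B)\le p^t(1-q^z)$. This bound is trivial if $z=\infty$. Apply Lemma \ref{lem:calculus} with $s=t$.
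\end{proof}

\section{Comparison with earlier results}\label{sec:comparison}

\subsection{Results in the full range}

Corollary \ref{cor:uniform} contains a $t$-intersecting version of Frankl's degree theorem \cite{Frankl87}, and of its diversity form \cite{KZ} for integer parameters. Let $t\ge2$, $n\ge(t+1)(k-t+1)$ and $2\le d\le k-t+1$. If a $t$-intersecting family satisfies $\Delta_t(\A)\le\Delta_t(\F_{t,d})$ or $\gamma_t(\A)\ge\gamma_t(\F_{t,d})$, then
\[
|\A|\le\max\{|\F_{t,2}|,|\F_{t,d}|\}.
\]
The case $d=k-t+1$ is the bound of Ahlswede and Khachatrian \cite{AK96} for non-trivial $t$-intersecting families. Balogh and Mubayi \cite{BM} had earlier derived part of that result from shifting and Wilson's theorem. For $t=1$, the exact dependence on every value of the diversity is due to Kupavskii \cite{Kup}.

\subsection{Results for large $n$}

The closest results to ours are those of Wen and Lv. In \cite{WL1} they obtain Corollary \ref{cor:uniform} for $n\ge7(k-t+1)k^2$. In \cite{WL2} they find the largest families with a prescribed lower bound on $\gamma_t$, provided that this bound is at most $t(n-k)$, that $k\ge t+4$, and that $n\ge t+6\max\{(t+2)^2,k(k-t)\}$. Theorem \ref{thm:main} has none of these restrictions. Within their ranges of $n$, both papers also describe certain families smaller than $\F_{t,2}$, to which our theorem does not apply.

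\section{Open problems}\label{sec:open}

\noindent\textbf{Smaller families.} For $n$ near $(t+1)(k-t+1)$, a family slightly smaller than $\F_{t,2}$ may be close to a $t$-umvirate or close to $\F_{t,2}$. We do not know the exact trade-off in the second case.

\medskip\noindent\textbf{Other values of $p_0$.} Theorem \ref{thm:general} gives an explicit sufficient condition for every $p_0$, but we have identified the sharp threshold in \cite[Theorem 3.1]{EKL} only for $p_0=1/2$. Our proof needs $\sigma\le1/3$, and a first step would be to understand larger values of $\sigma$.

\end{document}
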